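\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Rp}{\mathbb{R}_{\ge 0}^D}
\newcommand{\Set}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Genre}{\operatorname{Genre}}

\title{Single-Genre Equilibria in Recommender Systems:\\ A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Producers who compete for personalized recommendations may all create the same kind of content, or they may \emph{specialize}. Jagadeesan, Garg, and Steinhardt characterized the marketplaces that have an equilibrium without specialization. Their proof analyzes the atoms and the support of the equilibrium distribution and then applies a minimax theorem. We give a short, self-contained proof of their theorem, in full generality, that needs neither step. A single averaging argument determines the equilibrium distribution, and the rest follows from the inequality between power means and one derivative. The same argument also shows that, strictly below the specialization threshold, the symmetric equilibrium is unique whenever the direction that maximizes Nash social welfare is unique.
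\end{abstract}

\section{Introduction}

A recommender system gives each producer a choice between appealing moderately to everyone and appealing strongly to a few. Jagadeesan, Garg, and Steinhardt \cite{JGS23} model this choice as a game. Users and goods are nonnegative vectors, each user receives the good with the largest inner product, and a good $p$ costs $\|p\|^\beta$ to make. The direction of a good is its \emph{genre}. Their main theorem says that a single-genre equilibrium exists exactly when convexifying a certain set does not increase the largest product of coordinates over that set.

The statement is elementary, but its proof passes through a sequence of structural lemmas and a non-compact version of Sion's minimax theorem. This leads us to ask:
\begin{quote}
\emph{Can the condition for specialization be read directly from the producers' payoffs?}
\end{quote}

\paragraph{A short proof of the characterization.}
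We show that it can. We reprove the theorem (Theorem~\ref{thm:main}) for all users, norms, exponents, and numbers of producers, including its assertion of monotonicity in $\beta$. The complete proof is Appendix~\ref{app:main}. It uses no result from \cite{JGS23} or from auction theory.

\paragraph{Uniqueness below the threshold.}
As a by-product, we describe the genres of \emph{every} symmetric equilibrium when $\beta$ is strictly below the threshold for specialization (Theorem~\ref{thm:unique}). In \cite{JGS23} this is done for two equal populations of users and the Euclidean norm, under smoothness assumptions.

\paragraph{Technical tools.}
Two changes account for the simplification.
\begin{enumerate}
\item \emph{Averaging replaces the analysis of the support.} Outbidding a given quantile of the rivals' spending yields a lower bound on equilibrium profit. The average of these bounds equals the profit, so almost all of them are tight. This gives the distribution of spending, the fact that profit is zero, and the fact that the genre has positive value for every user. The original proof obtains these by separately excluding atoms, orthogonal users, a positive minimum quality, and gaps \cite[Proposition~3, Lemmas~3 and~4]{JGS23}.
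\item \emph{A fixed candidate replaces duality.} We test the direction that maximizes Nash social welfare, instead of optimizing over all directions. This removes the inf--sup program, the attainment of its infimum, and the minimax theorem. Monotonicity in $\beta$ becomes the monotonicity of power means.
\end{enumerate}

\subsection{Related Work}

The argument draws on \emph{supply-side models of recommendation}, \emph{all-pay contests}, and \emph{log-optimal investment}.

\paragraph{Supply-side models of recommendation.}
The closest work is \cite{JGS23}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. We use the numbering of its arXiv version. Our intermediate statements have counterparts there: the distribution \eqref{eq:mu} is in its Lemma~3, and the inequality \eqref{eq:stable} is in its Lemma~7, whose verification our Lemma~\ref{lem:test} condenses. The AM--GM and first-order steps in our Lemma~\ref{lem:hull} also appear there, on the far side of the minimax theorem. Our contribution is the shorter route through these statements, chiefly the proof of Lemma~\ref{lem:ray}, together with Theorem~\ref{thm:unique}. Other work studies equilibria under softmax recommendations \cite{HKJKD23} or engagement-based rewards \cite{AVWZ24, IJL24}, which are different games.

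\paragraph{All-pay contests.}
Restricted to one genre, the game is an all-pay auction with complete information, and \eqref{eq:mu} is its classical symmetric equilibrium \cite{BKV96}. Golrezaei, Hajiaghayi, and Shin \cite{GHS26} prove uniqueness of the symmetric equilibrium for rank-based recommendation policies with one-dimensional quality. Bounding a payoff by averaging over deviations is a familiar device in Lotto games \cite{Hart08} and in the analysis of auctions \cite{ST13}, and we do not claim it as new. Here the bound is exact, so it identifies the equilibrium.

\paragraph{Log-optimal investment.}
Bell and Cover \cite{BC80, BC88} solve a two-player investment game by multiplying the log-optimal portfolio by a uniform random variable. They use the fact that no portfolio has expected wealth ratio above one against the log-optimal one. The same optimality condition is known as proportional fairness \cite{Kelly97}. Our Lemma~\ref{lem:hull} is this condition for the set $\bar\Set^\beta$ defined below, and Lemma~\ref{lem:test} parallels their use of uniform randomization.

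\section{Model and Preliminaries}\label{sec:model}

We work in the model of \cite{JGS23}.

\paragraph{Users, goods, and profit.}
There are $N\ge1$ users with vectors $u_1,\dots,u_N\in\Rp\setminus\{0\}$, and there are $P\ge2$ producers. Each producer chooses a good $p\in\Rp$ and pays $\|p\|^\beta$, where $\|\cdot\|$ is an arbitrary norm and $\beta\ge1$. User $i$ values $p$ at $\ip{u_i}{p}$ and goes to a producer offering the highest value, with ties broken uniformly at random. Profit is the number of users won minus the cost.

\subsection{Equilibrium concept}

Given a distribution $\mu$ on $\Rp$, let $\pi(p)$ be the expected profit of $p$ against $P-1$ rivals who draw independently from $\mu$. The distribution $\mu$ is a \emph{symmetric equilibrium} if every point of $\supp(\mu)$ maximizes $\pi$. We need only two general facts about equilibria: producers share the users equally on average, and a tie can be won at negligible cost.

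\begin{proposition}\label{prop:facts}
Let $\mu$ be a symmetric equilibrium with profit $v=\max\pi$, and let $q\sim\mu$. Then
\begin{align}
v&=\frac NP-\E\|q\|^\beta, \label{eq:share}\\
v&\ge\sum_{i=1}^N\Pr\big[\ip{u_i}{q}\le\ip{u_i}{p}\big]^{P-1}-\|p\|^\beta
\qquad\text{for all }p\in\Rp. \label{eq:ties}
\end{align}
\end{proposition}

\subsection{Genres}

A \emph{genre} is a vector $d\in\Rp$ with $\|d\|=1$, and its \emph{ray} is $\{rd: r\ge0\}$. The genres of $\mu$ are
\[
\Genre(\mu):=\{p/\|p\| : p\in\supp(\mu),\ p\ne0\}.
\]
Let $\Ball:=\{p\in\Rp:\|p\|\le1\}$. A \emph{Nash genre} is a maximizer over $\Ball$ of the Nash product $\prod_i\ip{u_i}{p}$. One exists by compactness. The maximum is positive, as a small multiple of the all-ones vector $\mathbf 1$ shows. Hence a Nash genre has positive value for every user and, by scaling, has norm one. Nash genres do not depend on $\beta$.

\section{When does a single-genre equilibrium exist?}\label{sec:main}

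We state the characterization in Section~\ref{sec:statement} and break its proof into three lemmas in Section~\ref{sec:techniques}.

\subsection{The characterization}\label{sec:statement}

Write $y(p):=(\ip{u_1}{p}^\beta,\dots,\ip{u_N}{p}^\beta)$. Let $\Set^\beta:=\{y(p):p\in\Ball\}$, and let $\bar\Set^\beta$ be its convex hull.

\begin{theorem}[{\cite[Theorem 1]{JGS23}}]\label{thm:main}
A symmetric equilibrium with exactly one genre exists if and only if
\begin{equation}\label{eq:max}
\max_{y\in\Set^\beta}\prod_{i=1}^N y_i=\max_{y\in\bar\Set^\beta}\prod_{i=1}^N y_i.
\end{equation}
When \eqref{eq:max} fails, every symmetric equilibrium has at least two genres. When \eqref{eq:max} holds at $\beta$, it holds at every $\beta'\le\beta$.
\end{theorem}

\subsection{Proof techniques for Theorem~\ref{thm:main}}\label{sec:techniques}

Each ray carries only one candidate equilibrium. For a genre $d$, let $\mu_d$ be the distribution of
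\begin{equation}\label{eq:mu}
\big(NV^{P-1}\big)^{1/\beta}\,d,\qquad V\text{ uniform on }(0,1).
\end{equation}

\begin{lemma}\label{lem:ray}
If a symmetric equilibrium $\mu$ is supported on the ray of a genre $d$, then $\mu=\mu_d$, the profit is zero, and $\ip{u_i}{d}>0$ for all $i$.
\end{lemma}

This is the averaging step. Matching the $s$-quantile of the rivals' spending and winning ties earns revenue at least $Ns^{P-1}$. The average of this bound over $s$ is $N/P$, which is already a producer's entire expected revenue.

Next we decide when the candidate is an equilibrium. Call a genre $d$ \emph{$\beta$-stable} if $\ip{u_i}{d}>0$ for all $i$ and
\begin{equation}\label{eq:stable}
\frac1N\sum_{i=1}^N x_i(p)\le\|p\|^\beta\quad\text{for all }p\in\Rp,
\qquad\text{where } x_i(p):=\left(\frac{\ip{u_i}{p}}{\ip{u_i}{d}}\right)^{\beta}.
\end{equation}
Here $x_i(p)$ is what a producer in genre $d$ must spend to match $p$ for user $i$. Stability says that matching a good for a random user costs, on average, no more than making that good.

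\begin{lemma}\label{lem:test}
Let $d$ be a genre with $\ip{u_i}{d}>0$ for all $i$. Then $\mu_d$ is a symmetric equilibrium if and only if $d$ is $\beta$-stable.
\end{lemma}

Finally, stability is a linear constraint on $\Set^\beta$, so it extends to the convex hull. There it is the first-order condition for maximizing the product.

\begin{lemma}\label{lem:hull}
If some genre is $\beta$-stable, then \eqref{eq:max} holds. If \eqref{eq:max} holds, then every Nash genre is $\beta$-stable.
\end{lemma}

\section{Is the single-genre equilibrium unique?}\label{sec:unique}

Theorem~\ref{thm:main} does not exclude multi-genre equilibria when \eqref{eq:max} holds. The averaging argument addresses this as well. Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unique}
Suppose that \eqref{eq:max} holds at some exponent $\gamma>\beta$. Then, at exponent $\beta$, every genre of every symmetric equilibrium is a Nash genre. If the Nash genre $d$ is unique, then $\mu_d$ is the only symmetric equilibrium.
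\end{theorem}

The Nash genre is unique if the users span $\mathbb R^D$ or if the norm is strictly convex (Appendix~\ref{app:unique}). Theorem~\ref{thm:unique} therefore extends the first part of \cite[Theorem~2]{JGS23} to arbitrary users, without smoothness assumptions. The strict inequality $\gamma>\beta$ is needed, since multi-genre equilibria can occur at the threshold itself \cite[Proposition~6]{JGS23}.

\section{Discussion and Future Directions}

The proof separates the roles of the parameters. The number of producers determines the distribution of spending, but the highest spending among one's rivals is uniform on $[0,N]$ for every $P$. This is why $P$ is absent from \eqref{eq:max}. The users and the cost function then matter only through the inequality \eqref{eq:stable}.

Above the threshold, averaging over deviations still gives lower bounds on equilibrium profit. It would be interesting to find families of deviations for which these bounds are exact, since they could identify multi-genre equilibria in the same way.

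\appendix

\section{Proofs for Sections~\ref{sec:model} and~\ref{sec:main}}\label{app:main}

Recall that a cdf $F$ on $[0,\infty)$ has quantile function $Q(s):=\min\{t:F(t)\ge s\}$ for $0<s<1$. We have $F(Q(s))\ge s$, and $Q(V)$ has cdf $F$ when $V$ is uniform. In particular, $\int_0^1Q$ is the mean of $F$.

\subsection{Proof of Proposition~\ref{prop:facts}}

\begin{proof}
The profit $v$ is finite because $0\le\pi(0)\le v\le N$. When all producers draw from $\mu$, each earns $v$ in expectation and, by symmetry, wins $N/P$ users in expectation. This is \eqref{eq:share}.

For $\varepsilon>0$, every user strictly prefers $p+\varepsilon\mathbf 1$ to $p$. So $p+\varepsilon\mathbf 1$ wins user $i$ whenever all rivals offer that user at most $\ip{u_i}{p}$. Letting $\varepsilon\to0$ in $v\ge\pi(p+\varepsilon\mathbf 1)$ gives \eqref{eq:ties}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ray}}

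\begin{proof}
Let $Q$ be the quantile function of the cost $\|q\|^\beta$, where $q\sim\mu$. A rival spends at most $Q(s)$ with probability at least $s$. In that event no user strictly prefers the rival's good to $p=Q(s)^{1/\beta}d$, since both lie on the same ray. Thus \eqref{eq:ties} gives
\[
Q(s)\ \ge\ Ns^{P-1}-v\qquad\text{for all }s\in(0,1).
\]
By \eqref{eq:share}, both sides have integral $N/P-v$, so they are equal almost everywhere. Since $Q\ge0$, taking $s$ near $0$ shows that $v\le0$.

On the other hand, \eqref{eq:ties} at $p=0$ shows that $v$ is at least the number of users with $\ip{u_i}{d}=0$. So there are no such users, $v=0$, and $Q(s)=Ns^{P-1}$ almost everywhere. The last identity says that $\mu=\mu_d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

\begin{proof}
Under $\mu_d$, the cost has cdf $(t/N)^{1/(P-1)}$ on $[0,N]$. Hence the highest cost $M$ among $P-1$ rivals is uniform on $[0,N]$. A good $p$ wins user $i$ if $M<x_i(p)$ and loses that user if $M>x_i(p)$, so
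\[
\pi(p)=\sum_{i=1}^N\min\Big\{1,\frac{x_i(p)}N\Big\}-\|p\|^\beta .
\]
On $\supp(\mu_d)$ we have $x_i(p)=\|p\|^\beta\le N$, so $\pi(p)=0$. Thus $\mu_d$ is an equilibrium if and only if $\pi\le0$ everywhere.

Inequality \eqref{eq:stable} clearly implies $\pi\le0$. Conversely, $\pi(p)\le0$ is exactly the inequality in \eqref{eq:stable} when $p$ is small enough that every $x_i(p)\le N$. Both sides of that inequality are homogeneous of degree $\beta$, so it extends to all $p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hull}}

\begin{proof}
Let $d$ be $\beta$-stable. The linear inequality $\frac1N\sum_i y_i/y_i(d)\le1$ holds on $\Set^\beta$ by \eqref{eq:stable}, and hence on $\bar\Set^\beta$. By AM--GM, $\prod_i y_i\le\prod_i y_i(d)$ for all $y\in\bar\Set^\beta$. Since $y(d)\in\Set^\beta$, this proves \eqref{eq:max}.

Now assume \eqref{eq:max}, and let $d$ be a Nash genre. Then $y(d)$ maximizes the product over $\Set^\beta$, and hence over $\bar\Set^\beta$. For any genre $p$, comparing $y(d)$ with $(1-t)y(d)+t\,y(p)\in\bar\Set^\beta$ gives
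\[
\prod_{i=1}^N\big(1-t+t\,x_i(p)\big)\le1\qquad\text{for all }t\in[0,1].
\]
Equality holds at $t=0$, so the derivative there, $\sum_i x_i(p)-N$, is at most $0$. This is \eqref{eq:stable} for $\|p\|=1$, and homogeneity gives it for all $p$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that a symmetric equilibrium has at most one genre. It is then supported on the ray of some genre $d$. By Lemmas~\ref{lem:ray} and~\ref{lem:test}, $d$ is $\beta$-stable, so \eqref{eq:max} holds by Lemma~\ref{lem:hull}. Conversely, if \eqref{eq:max} holds, then a Nash genre $d$ is $\beta$-stable by Lemma~\ref{lem:hull}, and $\mu_d$ is a single-genre equilibrium by Lemma~\ref{lem:test}. This proves the first two assertions.

For the third, \eqref{eq:stable} says that the $\beta$-th power mean of the ratios $\ip{u_i}{p}/\ip{u_i}{d}$ is at most $\|p\|$. Power means are nondecreasing in the exponent, so a $\beta$-stable genre is $\beta'$-stable for all $\beta'\le\beta$. Now apply Lemma~\ref{lem:hull}.
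\end{proof}

\section{Proofs for Section~\ref{sec:unique}}\label{app:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix a Nash genre $d$, which is $\gamma$-stable by Lemma~\ref{lem:hull}. Define $x_i$ as in \eqref{eq:stable}, with exponent $\beta$, and put $A(p):=\frac1N\sum_i x_i(p)$. The power mean inequality gives
\begin{equation}\label{eq:strict}
A(p)\le\Big(\frac1N\sum_{i=1}^N x_i(p)^{\gamma/\beta}\Big)^{\beta/\gamma}\le\|p\|^\beta .
\end{equation}
Since $\gamma>\beta$, the first inequality is strict unless all the $x_i(p)$ coincide. So if $p\ne0$ and $A(p)=\|p\|^\beta$, then $x_i(p)=\|p\|^\beta$ for all $i$. In that case $p/\|p\|$ gives every user the same value as $d$, and so it is a Nash genre.

Let $\mu$ be a symmetric equilibrium with profit $v$, and let $q\sim\mu$. Let $F_i$ be the cdf of $x_i(q)$. The cdf $F:=\frac1N\sum_iF_i$ has mean $\E A(q)$; let $Q$ be its quantile function. Applying \eqref{eq:ties} to $p=Q(s)^{1/\beta}d$, and then the convexity of $t\mapsto t^{P-1}$, gives
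\[
v+Q(s)\ \ge\ \sum_{i=1}^NF_i(Q(s))^{P-1}\ \ge\ N F(Q(s))^{P-1}\ \ge\ Ns^{P-1}.
\]
Integrating over $s$ and using \eqref{eq:share}, we get $\E A(q)\ge\E\|q\|^\beta$. By \eqref{eq:strict}, $A(q)=\|q\|^\beta$ almost surely, and by continuity this equality holds throughout $\supp(\mu)$. Hence every genre of $\mu$ is a Nash genre.

If $d$ is the only Nash genre, then $\mu$ is supported on its ray, so $\mu=\mu_d$ by Lemma~\ref{lem:ray}. Finally, $d$ is $\beta$-stable by \eqref{eq:strict}, so $\mu_d$ is indeed an equilibrium by Lemma~\ref{lem:test}.
\end{proof}

\paragraph{Uniqueness of the Nash genre.}
Let $d$ and $d'$ be Nash genres. Their midpoint lies in $\Ball$, so strict concavity of the logarithm forces $\ip{u_i}{d}=\ip{u_i}{d'}$ for all $i$. If the users span $\mathbb R^D$, this gives $d=d'$. In any case the midpoint is also a Nash genre and so has norm one, which gives $d=d'$ when the norm is strictly convex.

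\end{document}
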